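\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The fractional parallel surface problem]{A short proof of symmetry for the\\ fractional parallel surface problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dipierro, Poggesi, Thompson and Valdinoci: if a non-negative, non-trivial solution of the Dirichlet problem for \((-\Delta)^su=f(u)\) in \(G+B_R\) is constant on \(\partial G\), then \(G\) is a ball and \(u\) is radial and positive. The proof consists of one estimate for antisymmetric functions, an identity for the centre of mass of \(u\), and the intermediate value theorem. It relies only on calculus, and requires neither regularity of \(\partial G\) nor differentiability of \(u\).

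As a by-product, we obtain a stability estimate with the optimal, linear, rate.
\end{abstract}

\maketitle

\section{Introduction and results}

The subject of this paper is an overdetermined problem for the fractional Laplacian. Our aim is to show that it can be solved by a form of the method of moving planes that needs very little of the usual machinery.

The method goes back to Alexandrov \cite{Ale62} and Serrin \cite{Ser71}. It was applied to solutions of local equations having a level surface parallel to the boundary in \cite{CMS15,CMS16}, and to fractional overdetermined problems in \cite{FJ15,SV19,CDPPV23}, among others. Traditionally, one maximum principle moves the plane to a critical position, a second rules out an interior contact there, and a Hopf-type lemma rules out an orthogonal contact. Here a single estimate does all three jobs.

To state the results, let \(n\ge1\) and \(s\in(0,1)\). For a bounded measurable function \(u\) we set
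\[
(-\Delta)^su(x)=\lim_{\varepsilon\to0^+}\int_{\R^n\setminus B_\varepsilon(x)}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\dd y
\]
whenever the limit exists and is finite. We omit the customary normalising constant, which can be absorbed into the nonlinearity below. Given a bounded open set \(G\subset\R^n\) and \(R>0\), let \(\Omega=G+B_R\) be the set of points at distance less than \(R\) from \(G\). The \emph{semilinear fractional parallel surface problem} couples the Dirichlet problem
\begin{equation}\label{eq:pde}
\begin{cases}
(-\Delta)^su=f(u)&\text{in }\Omega,\\
u=0&\text{in }\R^n\setminus\Omega,\\
u\ge0&\text{in }\Omega,
\end{cases}
\end{equation}
with the requirement that, for some constant \(c_0\),
\begin{equation}\label{eq:over}
u=c_0\qquad\text{on }\partial G.
\end{equation}

\begin{thm}\label{thm:main}
Let \(G\subset\R^n\) be bounded and open, \(\Omega=G+B_R\), and \(f:\R\to\R\) be locally Lipschitz. Let \(u\in C(\R^n)\), \(u\not\equiv0\), satisfy \eqref{eq:pde} and \eqref{eq:over} pointwise. Then \(G\) and \(\Omega\) are concentric balls, \(u\) is radially symmetric about their centre, and \(u\) is positive and strictly radially decreasing in \(\Omega\).
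\end{thm}

For \(\partial G\) of class \(C^1\) and \(u\in C^s(\R^n)\), the symmetry and positivity are due to Dipierro, Poggesi, Thompson and Valdinoci \cite[Theorem~1.4]{DPTV24a}; the case \(f\equiv1\) was treated earlier in \cite{CDPPV23}. The proof in \cite{DPTV24a} uses weak and strong maximum principles, a Hopf-type lemma, a maximum principle in sets of small measure (obtained from \cite{FJ15} and an eigenvalue bound), the classification of contacts at the critical plane, and the differentiability of \(u\). Dimension one is handled separately. The later papers \cite{DPTV24b,DPTV26} merge the strong maximum principle and the Hopf-type lemma into a quantitative lower bound. That bound concerns functions already known to be non-negative in a half-space, so it does not replace the other steps.

We replace all of these ingredients with the next estimate. In its statement, \(\R^n_+=\{x_1>0\}\), \(w^\pm=\max\{\pm w,0\}\), and \emph{antisymmetric} means odd in \(x_1\).

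\begin{prop}\label{prop:key}
Let \(L\ge0\) and \(R,D>0\). Let \(w\in C(\R^n)\) be antisymmetric and vanish outside \(B_D\). Suppose that \(w(p)\le0\) for some \(p\in B_D\cap\R^n_+\), and that
\begin{equation}\label{eq:hyp}
(-\Delta)^sw(x)\ge Lw(x)\qquad\text{at every }x\in B_R(p)\cap\R^n_+\text{ with }w(x)\le w(p).
\end{equation}
Then, for a constant \(C>0\) depending only on \(n\), \(s\), \(L\), \(R\) and \(D\),
\begin{equation}\label{eq:key}
\int_{\R^n_+}y_1\,w^+(y)\dd y\le C\sup_{\R^n_+}w^-.
\end{equation}
\end{prop}

We apply this to the difference between a reflection of \(u\) and \(u\) itself. The first moment of that difference is exactly the mass of \(u\) times the distance from the plane to the centre of mass of \(u\). So, until the plane reaches the centre of mass or the critical position, the right-hand side of \eqref{eq:key} is either zero or bounded away from zero, and by continuity it remains zero. Moreover, \(C\) does not deteriorate as \(p\) approaches the plane. We can therefore use arbitrarily short chords of \(\partial G\), and never have to examine the contact at the critical position.

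Several ideas in the proof come from earlier work. Evaluating the operator at a minimum point in a half-space, and exploiting the resulting term \(x_1^{-2s}\), is the direct method of Chen, Li and Li \cite{CLL17}. Keeping the nonlocal term at a touching point in order to control an integral is the device behind the weak Harnack inequality in \cite{RS19}. The kernel bound \eqref{eq:kernel} appears in \cite{DPTV24a}. The closest relatives of Proposition~\ref{prop:key} are the antisymmetric Harnack estimates of \cite{DTV23} and the bounds in \cite{DPTV24b,DPTV26}, which feature the same weight \(y_1\); estimates away from the plane that tolerate a small negative part can be found in \cite{JW14,SX26}. On the geometric side, the critical position of a convex body is described by midpoints of chords in \cite{BMS11}, and the passage from \(G\) to \(G+B_R\) in Lemma~\ref{lem:reflect} is known, see \cite{CMS16} and \cite[Lemma~2.3]{Akb26}. The centre of mass is classically used at the end of the argument, as a common point of the planes of symmetry. What is new, to our knowledge, is its use together with \eqref{eq:key} to drive the whole method. No result from these papers is assumed below.

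The argument also measures how far \(\Omega\) is from a ball when \eqref{eq:over} fails. Set
\[
[u]_{\partial G}=\sup_{\substack{x,y\in\partial G\\ x\ne y}}\frac{|u(x)-u(y)|}{|x-y|}.
\]

\begin{thm}\label{thm:stab}
Assume all the hypotheses of Theorem~\ref{thm:main} except \eqref{eq:over}. Then there are \(z\in\R^n\) and \(0\le r_1\le r_2\) such that
\[
B_{r_1}(z)\subset\Omega\subset B_{r_2}(z)\qquad\text{and}\qquad r_2-r_1\le C\,\frac{[u]_{\partial G}}{\|u\|_{L^1(\R^n)}},
\]
where \(C\) depends only on \(n\), \(s\), \(R\), \(\diam\Omega\) and the Lipschitz constant of \(f\) on \([0,\max u]\).
\end{thm}

Estimates of this kind were proved with the power \([u]_{\partial G}^{1/(s+2)}\) in \cite{CDPPV23,DPTV24b}. The second paper, which deals with weak solutions, also obtains exponents approaching \(1/(s+1)\) for smoother domains, shows by means of ellipsoids that the exponent cannot exceed \(1\), and asks for its optimal value. Theorem~\ref{thm:stab} gives the value \(1\) for continuous pointwise solutions.

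\medskip

Section~\ref{sec:mp} contains the proof of Proposition~\ref{prop:key}, and Section~\ref{sec:sym} that of Theorem~\ref{thm:main}. Theorem~\ref{thm:stab}, which is not needed for the symmetry result, is proved in Section~\ref{sec:stab}.

\section{A maximum principle for antisymmetric functions}\label{sec:mp}

\subsection{Notation}
We write \(x_\ast=x-2x_1e_1\) and \(\dd\mu(h)=|h|^{-n-2s}\dd h\). By scaling, there is \(a=a(n,s)>0\) such that
\[
\mu(\{h_1>t\})=at^{-2s}\qquad\text{for all }t>0.
\]
A dilation, which changes \(L\) and \(D\), reduces Proposition~\ref{prop:key} to the case \(R=1\). Throughout this section we therefore take \(R=1\), fix \(p\in B_D\cap\R^n_+\), and put
\[
g(y)=\min\{|y-p|,1\}^4.
\]
The letters \(c\) and \(C\) denote positive constants depending only on \(n\), \(s\), \(L\) and \(D\).

\subsection{A barrier}
The following lemma is the only real computation in the paper.

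\begin{lem}\label{lem:barrier}
Let \(\tau\in[0,1]\), and let \(\varphi\) be the antisymmetric function equal to \(\tau+g\) in \(\R^n_+\). Then
\[
(-\Delta)^s\varphi(x)-L\varphi(x)\ge-Cx_1\qquad\text{for all }x\in B_1(p)\cap\R^n_+.
\]
\end{lem}

\begin{proof}
Write \(t=x_1<D+1\), \(d=|x-p|<1\) and \(\rho=\min\{|h|,1\}\). Although \(\varphi\) jumps across \(\partial\R^n_+\), it is bounded, and smooth near \(x\). In the integral of \(\varphi(x)-\varphi(x+h)\), we pair \(h\) with \(-h\) when \(|h_1|<t\), and with \(h_\ast\) when \(|h_1|>t\). Since \(\varphi(x+h_\ast)=-\varphi(x_\ast+h)\), we get
\begin{equation}\label{eq:split}
(-\Delta)^s\varphi(x)=2at^{-2s}\varphi(x)-I_1-I_2,
\end{equation}
where
\begin{align*}
I_1&=\frac12\int_{\{|h_1|<t\}}\big(g(x+h)+g(x-h)-2g(x)\big)\dd\mu(h),\\
I_2&=\int_{\{h_1>t\}}\big(g(x+h)-g(x_\ast+h)\big)\dd\mu(h).
\end{align*}

The integrand in \(I_1\) is at most \(12d^2\rho^2+2\rho^4\): expand \(|x-p\pm h|^4\) if \(|h|\le1\), and use \(0\le g\le1\) otherwise. The slab \(\{|h_1|<t\}\) occupies a fraction at most \(C\min\{1,t/r\}\) of the sphere \(\partial B_r\). Bounding this minimum by \((t/r)^{1-s}\) for the first term and by \(t/r\) for the second, we find
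\[
I_1\le Cd^2t^{1-s}\int_0^\infty\frac{\min\{r,1\}^2}{r^{2+s}}\dd r+Ct\int_0^\infty\frac{\min\{r,1\}^4}{r^{2+2s}}\dd r\le Cd^2t^{1-s}+Ct.
\]

The function \(g^{1/4}\) is \(1\)-Lipschitz, its value at \(x+h\) is at most \(d+\rho\), and \(|x-x_\ast|=2t\). By the inequality \(\alpha^4-\beta^4\le4\alpha^3(\alpha-\beta)\), the integrand in \(I_2\) is at most \(8t(d+\rho)^3\le32t(d^3+\rho^3)\). As \(\rho^3\) is \(\mu\)-integrable,
\[
I_2\le Cd^3t^{1-2s}+Ct.
\]

Young's inequality and \(d^4\le\varphi(x)\) now give
\[
I_1+I_2\le at^{-2s}d^4+C(t+t^2+t^{4-2s})\le at^{-2s}\varphi(x)+Ct.
\]
Hence, by \eqref{eq:split},
\[
(-\Delta)^s\varphi(x)-L\varphi(x)\ge(at^{-2s}-L)\varphi(x)-Ct.
\]
The factor \(at^{-2s}-L\) is positive for small \(t\) and never below \(-L\), so it is at least \(-Ct\). Since \(0\le\varphi(x)\le2\), the lemma follows.
\end{proof}

It remains to touch \(w\) from below with a negative multiple of this barrier.

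\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let \(\delta=\sup_{\R^n_+}w^-\), and consider the continuous function \(w+\delta g\) on \(\overline{\R^n_+}\). It is at least \(-\delta\), it is non-negative on \(\partial\R^n_+\) and outside \(B_1(p)\), and at \(p\) it equals \(w(p)\le0\). So its minimum has the form \(-\tau\delta\) with \(\tau\in[0,1]\), and is attained at some \(x\in B_1(p)\cap\R^n_+\) (if the minimum is zero, take \(x=p\)). In particular \(w(x)\le w(p)\), so \eqref{eq:hyp} applies at \(x\).

Let \(v=w+\delta\varphi\), with \(\varphi\) as in Lemma~\ref{lem:barrier}. Then \(v\) is bounded and antisymmetric, and \(v(x)=0\). In \(\R^n_+\) we have both \(v\ge0\) and \(v\ge w\), that is, \(v\ge w^+\). Since \(w(x)=-\delta\varphi(x)\), the lemma gives
\begin{equation}\label{eq:lower}
(-\Delta)^sv(x)\ge\delta\big((-\Delta)^s\varphi(x)-L\varphi(x)\big)\ge-C\delta x_1.
\end{equation}
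On the other hand, by antisymmetry and monotone convergence,
\[
(-\Delta)^sv(x)=-\int_{\R^n_+}K(y)v(y)\dd y,\qquad K(y):=\frac1{|x-y|^{n+2s}}-\frac1{|x_\ast-y|^{n+2s}}.
\]
As \(|x_\ast-y|^2-|x-y|^2=4x_1y_1\), the kernel \(K\) is positive in \(\R^n_+\). For \(y\in B_D\) we also have \(|x_\ast-y|\le2D+1\), so the mean value theorem yields
\begin{equation}\label{eq:kernel}
K(y)\ge cx_1y_1\qquad\text{for }y\in B_D\cap\R^n_+,\ y\ne x.
\end{equation}
Therefore \((-\Delta)^sv(x)\le-cx_1\int_{\R^n_+}y_1w^+(y)\dd y\). Comparing with \eqref{eq:lower} and dividing by \(x_1\), we obtain \eqref{eq:key}.
\end{proof}

\section{Symmetry for the parallel surface problem}\label{sec:sym}

Given a unit vector \(e\) and \(\lambda\in\R\), let \(H_\lambda=\{x\cdot e>\lambda\}\), and let \(x^\lambda=x-2(x\cdot e-\lambda)e\) be the mirror image of \(x\) in \(\partial H_\lambda\). The heights of the midpoints of the chords of \(\partial G\) parallel to \(e\) form the set
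\[
\Lambda=\{\lambda\in\R\ :\ \text{there is }p\in H_\lambda\text{ with }p,\,p^\lambda\in\partial G\}.
\]
Since \(u\not\equiv0\), the bounded open set \(G\) is not empty, so \(\Lambda\) is non-empty and bounded. We put \(m=\sup\Lambda\).

\begin{lem}\label{lem:reflect}
Let \(\lambda\ge m\) and \(x\in H_\lambda\). If \(x\in G\) then \(x^\lambda\in G\), and if \(x\in\Omega\) then \(x^\lambda\in\Omega\).
\end{lem}

\begin{proof}
If \(x\in G\), consider the maximal open segment in \(G\) that passes through \(x\) and is parallel to \(e\). Its endpoints lie on \(\partial G\), so its midpoint has height at most \(m\le\lambda\). Hence the segment contains \(x^\lambda\).

If \(x\in\Omega\), choose \(z\in G\) with \(|x-z|<R\). When \(z\in H_\lambda\), we have \(z^\lambda\in G\) and \(|x^\lambda-z^\lambda|<R\). Otherwise, \(|x^\lambda-z|\le|x-z|<R\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
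Let \(M=\int_{\R^n}u>0\) and \(r=\diam\Omega\), and let \(L\) be the Lipschitz constant of \(f\) on \([0,\max u]\). We place the origin at the centre of mass of \(u\), so that \(\int_{\R^n}y\,u(y)\dd y=0\) and \(\Omega\subset B_r\). Fix a unit vector \(e\) and define
\[
w_\lambda(x)=u(x^\lambda)-u(x),\qquad\delta(\lambda)=\sup_{H_\lambda}w_\lambda^-.
\]
The function \(\delta\) is continuous, because \(u\) is uniformly continuous, and it vanishes for \(\lambda\ge r\). A change of variables gives
\begin{equation}\label{eq:moment}
\int_{H_\lambda}(y\cdot e-\lambda)\,w_\lambda(y)\dd y=\int_{\R^n}(\lambda-y\cdot e)\,u(y)\dd y=\lambda M,
\end{equation}
while the equation gives
\begin{equation}\label{eq:lin}
(-\Delta)^sw_\lambda(x)=f(u(x^\lambda))-f(u(x))\ge-L|w_\lambda(x)|\qquad\text{if }x,\,x^\lambda\in\Omega.
\end{equation}

Suppose that \(\lambda>0\) and that some \(p\in\Omega\cap H_\lambda\) has the following property:
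\begin{equation}\label{eq:cond}
w_\lambda(p)\le0,\quad\text{and}\quad x,\,x^\lambda\in\Omega\ \text{ for all }x\in B_R(p)\cap H_\lambda\text{ with }w_\lambda(x)\le w_\lambda(p).
\end{equation}
Then \(\lambda<r\), and by \eqref{eq:lin} we may apply Proposition~\ref{prop:key} to \(w_\lambda\), with \(D=2r\), in coordinates having origin \(\lambda e\) and first axis \(e\). In view of \eqref{eq:moment}, we conclude that
\begin{equation}\label{eq:gap}
\delta(\lambda)\ge c\lambda,
\end{equation}
where \(c>0\) does not depend on \(\lambda\) or \(p\).

\smallskip
\emph{Step 1: if \(\lambda_0>0\) and \(\lambda_0\ge m\), then \(\delta(\lambda_0)=0\).}
Let \(\lambda\ge\lambda_0\). At any \(x\in H_\lambda\) with \(w_\lambda(x)<0\) we have \(u(x)>0\), so \(x\in\Omega\), and \(x^\lambda\in\Omega\) by Lemma~\ref{lem:reflect}. Thus every \(p\in H_\lambda\) with \(w_\lambda(p)<0\) satisfies \eqref{eq:cond}. It follows that either \(\delta(\lambda)=0\) or \(\delta(\lambda)\ge c\lambda_0\). Since \(\delta\) vanishes for large \(\lambda\), the intermediate value theorem forces it to vanish on all of \([\lambda_0,\infty)\).

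\smallskip
\emph{Step 2: \(m\le0\).}
Let \(\lambda\in\Lambda\) be positive, and take \(p\in H_\lambda\) with \(p,\,p^\lambda\in\partial G\). The balls \(B_R(p)\) and \(B_R(p^\lambda)\) lie in \(\Omega\), and \(w_\lambda(p)=0\) by \eqref{eq:over}. So \eqref{eq:cond} holds, and \(\delta(\lambda)\ge c\lambda\). If \(m\) were positive, continuity would give \(\delta(m)\ge cm>0\), contrary to Step~1.

\smallskip
\emph{Step 3: conclusion.}
Let \(x,y\in\R^n\) with \(|y|<|x|\). Then \(x\in H_\lambda\) and \(y=x^\lambda\) for
\begin{equation}\label{eq:bisect}
e=\frac{x-y}{|x-y|}\qquad\text{and}\qquad\lambda=\frac{|x|^2-|y|^2}{2|x-y|}>0.
\end{equation}
By Step~2, applied in this direction, \(\lambda>m\). Lemma~\ref{lem:reflect} shows that \(x\in G\) implies \(y\in G\). Hence \(G\) is a ball centred at the origin, and so is \(\Omega\). Step~1 shows that \(u(y)\ge u(x)\). By continuity this inequality extends to \(|y|=|x|\), so \(u\) is radial.

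Finally, suppose that \(u(y)=u(x)\) with \(|y|<|x|\) and \(x\in\Omega\). By Lemma~\ref{lem:reflect}, the point \(p=x\) satisfies \eqref{eq:cond} with \(R\) replaced by the distance from \(x\) to \(\partial\Omega\). Then \eqref{eq:gap} holds with some \(c>0\), contrary to Step~1. Thus \(u\) is strictly radially decreasing in the open ball \(\Omega\). Being non-negative, it is positive there.
\end{proof}

\section{Stability for the parallel surface problem}\label{sec:stab}

We start with an observation about Proposition~\ref{prop:key}.

\begin{remark}\label{rem:kappa}
Hypothesis \eqref{eq:hyp} was used only in \eqref{eq:lower}. If it is weakened to \((-\Delta)^sw(x)\ge Lw(x)-\kappa x_1\) with \(\kappa\ge0\), then the right-hand side of \eqref{eq:lower} becomes \(-C(\delta+\kappa)x_1\). So \eqref{eq:key} holds with \(\kappa+\sup_{\R^n_+}w^-\) in place of \(\sup_{\R^n_+}w^-\).
\end{remark}

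\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We may assume that \(\eta:=[u]_{\partial G}\) is finite. We keep the notation of Section~\ref{sec:sym}, where \eqref{eq:over} was not used before Step~2.

Let \(\lambda\in\Lambda\) be positive, and take \(p\in H_\lambda\) with \(p,\,p^\lambda\in\partial G\). In coordinates having origin \(\lambda e\) and first axis \(e\), let \(\zeta(x)=x_1\chi(x)\), where \(\chi\in C^\infty_c(B_{3r})\) is a fixed radial function with \(0\le\chi\le1\) and \(\chi=1\) in \(B_{2r}\). The function \((-\Delta)^s\zeta\) is Lipschitz and antisymmetric, so \(|(-\Delta)^s\zeta|\le C|x_1|\). Set \(w=w_\lambda-2\eta\zeta\). Since \(w_\lambda(p)\le2\eta p_1\), we have \(w(p)\le0\), and by \eqref{eq:lin},
\[
(-\Delta)^sw\ge-L|w|-C\eta x_1\qquad\text{in }B_R(p)\cap\R^n_+.
\]
Remark~\ref{rem:kappa}, with \(D=3r\), and \eqref{eq:moment} give
\[
\lambda M-C\eta\le\int_{\R^n_+}y_1w(y)\dd y\le C\big(\delta(\lambda)+\eta\big).
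\]
If \(m>0\), we let \(\lambda\to m\) within \(\Lambda\) and recall that \(\delta(m)=0\) by Step~1. Thus, for every direction, \(m\le m_0:=C\eta/M\).

Now return the origin to the centre of mass. If \(x\in\Omega\) and \(|y|<|x|-2m_0\), then the number \(\lambda\) in \eqref{eq:bisect} satisfies \(\lambda\ge(|x|-|y|)/2>m_0\), and so \(y\in\Omega\) by Lemma~\ref{lem:reflect}. The theorem follows with \(z=0\), \(r_2=\sup_{x\in\Omega}|x|\) and \(r_1=(r_2-2m_0)^+\).
\end{proof}

\end{document}
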